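\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{criterion}[lemma]{Criterion}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\Th}{\mathsf{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ti}[1]{\tilde{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Syz}{Syz}

\title[Ring actions on the multiplicative group]{The model companion of the
theory of fields with a ring acting on the multiplicative group}
\author{Claude}
\date{Autonomous unpublished manuscript}

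\begin{document}

\begin{abstract}
We determine the rings $R$ for which the theory of algebraically closed fields
with an $R$-module structure on the multiplicative group, or on a semiabelian
variety, has a model companion. When the action on the torsion is fixed, the
condition is that $R\otimes\Q$ is coherent and that $\Ext^2(N,\A)=0$ for all
finitely presented $N$, where $\A$ is the rational Tate module.

It follows that the actions of a group have a model companion exactly when the
group is locally virtually free. Two or more commuting multiplicative
endomorphisms have no model companion, but acquire one for almost every
prescribed action on the roots of unity. If the fields are not required to be
algebraically closed, they have none for any such action.
\end{abstract}

\maketitle

\section{Introduction}

The theory of fields with an automorphism has a model companion \cite{CH}.
Relations among several automorphisms tend to destroy it. Hrushovski showed
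that there is none for two commuting automorphisms (see \cite{Ki}), and among
finitely generated virtually free groups, only the finite and the free ones
admit one \cite{BK}. For a map that respects only the multiplication,
d'Elb\'ee \cite{dE} constructed a model companion, $ACFH$, but the effect of
relations has remained open. The closest work is that of Chini \cite{Ch1}, on
one endomorphism $\theta$ of a definable vector space, subject to constraints
such as $P(\theta)=0$. Under a hypothesis on the ambient theory alone, he
obtains a model companion for all these constraints. He expects most of his
results to carry over to the multiplicative group of an algebraically closed
field, which is a vector space only modulo torsion (\cite[Remark~2.20]{Ch1},
\cite[\S6]{Ch3}). We know of no earlier result for commuting multiplicative
endomorphisms.

In this paper we decide the existence of the model companion, over
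algebraically closed fields, for any family of multiplicative endomorphisms
subject to any polynomial relations. In other words, we let an arbitrary ring
$R$ act on $K^\times$. For modules with no further structure, the answer is a
theorem of Eklof and Sabbagh \cite{ES}: the ring has to be coherent.

To see what else is involved, take commuting endomorphisms $\sigma,\tau$ of
$K^\times$ that send all roots of unity to $1$, and consider the system
$\sigma(x)=u$, $\tau(x)=v$. The obvious condition for solvability is
$\tau(u)=\sigma(v)$. When it holds, $\tau(u^{1/n})/\sigma(v^{1/n})$ is a root
of unity that does not depend on the choice of the roots, and if there is a
solution, it is equal to $1$. We thus meet infinitely many conditions. In
general they combine into one obstruction, with values in a profinite group,
and the question becomes whether this group is finite.

The resulting criterion is theorem~\ref{thm:main}. It comes with explicit
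axioms, and holds for any semiabelian variety in place of the multiplicative
group. For algebraically closed fields of a fixed characteristic, it gives the
following.
\begin{itemize}
\item The actions of a group $\Gamma$ on $K^\times$ have a model companion if
and only if every finitely generated subgroup of $\Gamma$ is virtually free
(corollary~\ref{cor:groups}).
\item For a finitely generated commutative ring $R$, the theory (if consistent)
has a model companion if and only if $R\otimes\Q$ is a product of fields and
Dedekind domains (corollary~\ref{cor:comm}). Thus there is none for two
commuting endomorphisms. For a constraint $P(\theta)=0$, the existence theorem
of \cite{Ch1} carries over exactly when $P$ has no repeated root.
\item For $d\ge2$ commuting endomorphisms with a prescribed action on the roots
of unity, there is a model companion for a set of actions that is meagre but
has full Haar measure (theorem~\ref{thm:haar}).
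\end{itemize}
Unlike a single endomorphism, commuting endomorphisms need not extend to the
algebraic closure, so arbitrary fields pose a separate problem. There the
analogue of Hrushovski's theorem holds without exceptions
(theorem~\ref{thm:fields}).

After defining the theory, we treat homogeneous and general linear systems in
turn. The first case contains all the interaction with the field, and always
leads to first order axioms. The second is a matter of module theory. The last
section deals with commuting endomorphisms.

\subsection{The theory of a ring acting on a semiabelian variety}

We fix an algebraically closed field $k$, a non-trivial semiabelian variety $G$
over $k$, and an associative ring $R$ with $1$. The main example is $G=\Gm$,
with $k$ the algebraic closure of the prime field. We write $G$ additively,
also in this example.

Identify $G$ with a constructible subset of an affine space. The language is
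that of fields, with constants for $k$, and with a tuple of function symbols
for each $r\in R$, representing a map $G\to G$ (and equal to $0$ outside $G$).
The theory $\Th$ says:
\begin{itemize}
\item $K$ is an algebraically closed field extending $k$.
\item The given maps make the group $G(K)$ into a left $R$-module.
\end{itemize}

The group $G(K)$ is divisible, and its torsion subgroup $\mu$ is contained in
$G(k)$. A \emph{character} is a ring homomorphism $\chi\colon R\to\End(\mu)$.
The theory $\Th_\chi$ says, in addition to $\Th$, that $R$ acts on $\mu$ through
$\chi$. Each model of $\Th$ satisfies exactly one $\Th_\chi$, and so do all its
extensions. Hence being existentially closed means the same for $\Th$ and for
$\Th_\chi$. Both theories are inductive, so the following standard criterion
applies (cf.~\cite[\S8.3]{Ho}).

\begin{criterion}\label{crt:mc}
An inductive theory has a model companion if and only if its existentially
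closed models form an elementary class, if and only if they are closed under
ultraproducts. They are then precisely the models of the model companion.
\end{criterion}

In the main example, $\chi$ can be specified without constants, since $r$ acts
on the $n$-th roots of unity as a power map. By criterion~\ref{crt:mc}, our
results then hold equally in the language without the constants.

\begin{notation}
We assume that $R$ has a character, since otherwise $\Th$ is inconsistent.
``Torsion'' and ``divisible'' refer to the underlying abelian group, unless
stated otherwise. Torsion elements of $R$ act as zero on a divisible group, so
we may assume that $R$ is a subring of $S=R\otimes\Q$. A \emph{$\chi$-module}
is a divisible $R$-module whose torsion subgroup is $\mu$, with the action
$\chi$. Embeddings of $\chi$-modules are the identity on $\mu$.

Tuples of module elements are columns. For a matrix $A$ over $R$, with $a$ rows
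and $m$ columns, $N_A$ is the quotient of $S^m$ by the left submodule generated
by the rows, and
\[
\Syz(A)=\{s\in S^a : sA=0\}.
\]
Every finitely presented $S$-module has the form $N_A$, and $S$ is (left)
coherent if and only if all the modules $\Syz(A)$ are finitely generated.
\end{notation}

\section{The homogeneous case}

A tuple in an abelian group containing $G(K)$ is \emph{independent} over $K$ if
no non-trivial integer combination of its entries lies in $G(K)$. A
constructible set $X\subseteq G^m$ over $K$ is \emph{free} if it has a point,
in some algebraically closed extension of $K$, that is independent over $K$.

Let us call a model $K$ \emph{generic} if the system $Ax=0$ has a solution in
$X(K)$ whenever $X\subseteq G^m$ is free over $K$, and the images in $N_A$ of
the standard basis of $S^m$ are linearly independent over $\Q$. Call a
$\chi$-module $M$ \emph{closed} if any finite system $Ax=u$ with $u\in M^a$ that
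is solvable in a $\chi$-module extending $M$ is solvable in $M$. The aim of this
section is:

\begin{prop}\label{prp:ec}
The generic models form an elementary class. A model $K$ of $\Th_\chi$ is
existentially closed if and only if it is generic and $G(K)$ is closed.
\end{prop}

The division of the axioms into a homogeneous part and a solvability part is a
technique used by Kamensky \cite{Ka} for modules over finitely generated
algebras. The first assertion rests on the following consequence of the bounds
in \cite{DS}.

\begin{fact}\label{fct:bounds}
In a definable family of constructible sets over an algebraically closed field,
the irreducible components of the Zariski closures are bounded in number and
uniformly definable.
\end{fact}

For $\Gm$ the next lemma is known (\cite{Z1}, \cite{Tr}), and it has the same
role in \cite{dE}.

\begin{lemma}\label{lma:free}
In a $k$-definable family of constructible subsets of $G^m$, freeness is
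expressed by a formula of the field language in the parameters.
\end{lemma}

\begin{proof}
A constructible set is free if and only if some component $Y$ of its closure
is, that is, no non-trivial integer combination of the coordinates is constant
on $Y$. Let $H_Y$ be the subgroup generated by $Y-Y$. Then $Y$ is free if and
only if no such combination vanishes on $H_Y$.

The closures of the sums of copies of $Y-Y$ form an increasing chain of
irreducible varieties, which stabilises at a subgroup within $\dim G^m$ steps.
Therefore $H_Y$ is closed and connected, and is the sum of $2\dim G^m$ copies
of $Y-Y$. By fact~\ref{fct:bounds}, the groups $H_Y$ lie in a definable family.
Each is a semiabelian variety, hence the Zariski closure of its torsion, hence
defined over $k$. This holds for parameters in any algebraically closed
extension of $k$, so by compactness only finitely many groups $H_Y$ occur.
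Freeness says that $H_Y$ belongs to a certain part of this finite list, for
some component $Y$.
\end{proof}

Next we show that the field puts no restriction on the module.

\begin{lemma}\label{lma:embed}
Let $K\supseteq k$ be an algebraically closed field, and let $M$ be a
$\chi$-module containing $G(K)$ as a subgroup. Let $w\in M^m$ be independent
over $K$, and let $X\subseteq G^m$ be free over $K$. Then there are a model $L$
of $\Th_\chi$ containing the field $K$, and an embedding of $R$-modules
$M\to G(L)$ that fixes $G(K)$ and sends $w$ into $X$.

Moreover, any $\chi$-module embeds in $G(L)$ for an existentially closed model
$L$ of $\Th_\chi$.
\end{lemma}

\begin{proof}
Choose an algebraically closed $L\supseteq K$ of cardinality
$\kappa>|M|+|R|+|K|$, with a point $x\in X(L)$ independent over $K$. Let
$M_1=M\oplus S^{(\kappa)}$. Both $M_1/G(K)$ and $G(L)/G(K)$ are $\Q$-vector
spaces of dimension $\kappa$. Since $G(K)$ is divisible and $w$ is independent,
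there is a retraction of groups $M_1\to G(K)$ that vanishes on $w$. Likewise,
there is a retraction $G(L)\to G(K)$ that vanishes on $x$. Their kernels are
isomorphic by a map sending $w$ to $x$. We obtain a group isomorphism
$M_1\to G(L)$ over $G(K)$, and use it to transport the action of $R$.

For the last assertion, note that $G(k)$ is the direct sum of $\mu$ and a
$\Q$-vector space. Hence any $\chi$-module contains a copy of the group $G(k)$,
after we add to it a large free $S$-module. Apply the first part with $K=k$ and
$m=0$, and pass to an existentially closed extension.
\end{proof}

If $K$ is a model and $G(K)$ is a submodule of $M$, then $L$ is an extension of
$K$ as a model.

\begin{proof}[Proof of proposition~\ref{prp:ec}]
By lemma~\ref{lma:free}, genericity is expressed by one axiom for each
admissible matrix $A$ and each definable family of sets $X$.

Let $K$ be existentially closed. Lemma~\ref{lma:embed} with $m=0$ shows that
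$G(K)$ is closed. Applying it to $M=G(K)\oplus N_A$, with $w$ the image of the
standard basis, we see that $K$ is generic.

Conversely, assume the two conditions, and let $L$ be a model extending $K$. By
naming subterms and eliminating quantifiers in the field language, any
existential sentence over $K$ can be written as a disjunction of sentences
\[
\exists y\,(y\in Y\wedge Dy=0),
\]
with $Y\subseteq G^n$ constructible over $K$, and $D$ a matrix over $R$. Let
$y\in G(L)^n$ be a witness. Since $G(L)/G(K)$ is torsion free, the entries of
$y$ generate a free abelian subgroup in it. Lifting a basis, we get an
independent tuple $w\in G(L)^m$ with $y=Ew+y_0$, where $E$ is an integer matrix
and $y_0\in G(K)^n$. Put
\[
X=\{x\in G^m : Ex+y_0\in Y\},\qquad A=DE,\qquad u=-Dy_0 .
\]
Then $w\in X$ and $Aw=u$. As $G(K)$ is closed, $Aw_0=u$ for some
$w_0\in G(K)^m$. The set $X-w_0$ is free, since it contains $w-w_0$. There is an
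$S$-linear map $N_A\to G(L)/G(K)$ sending the standard basis to the class of
$w$, so this basis is $\Q$-independent in $N_A$. By genericity, there is
$x\in(X-w_0)(K)$ with $Ax=0$. Then $E(x+w_0)+y_0$ is a witness in $K$.
\end{proof}

\section{The general case}

It remains to decide when being closed is a first order property. We do this by
passing to universal covers, of the kind studied for $\Gm$ in \cite{Z2}. Let
\[
\Lambda=\Hom(\Q/\Z,\mu),\qquad \A=\Hom(\Q,\mu)=\Lambda\otimes\Q .
\]
Thus $\Lambda\cong\prod_\ell\Z_\ell^{r_\ell}$ is the Tate module of $G$, where
the $r_\ell$ are finite, and positive for $\ell$ different from the
characteristic. It is a torsion free profinite group. The subgroups $n\Lambda$
form a basis of open neighbourhoods of $0$, so all its endomorphisms are
continuous. A character $\chi$ makes $\Lambda$ an $R$-module, and $\A$ an
$S$-module $\A_\chi$. For $\Gm$ in characteristic $0$, $\A$ is isomorphic to the
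group of finite adeles.

The \emph{cover} of a $\chi$-module $M$ is the $S$-module $\ti M=\Hom(\Q,M)$,
which contains $\A_\chi$. Since $M$ is divisible, evaluation at $1$ is a
surjection $\pi\colon\ti M\to M$, and its kernel is $\Lambda$. Conversely, if
$W$ is an $S$-module containing $\A_\chi$, then $W/\Lambda$ is a $\chi$-module,
with torsion $\A/\Lambda=\mu$. Its cover is $W$: the map sending $w\in W$ to
$q\mapsto qw+\Lambda$ induces the identity on $\Lambda$ and on $W/\Lambda$, so
it is an isomorphism.

For $n\ge1$ and a matrix $B$ over $R$, let
\[
\varphi_{n,B}(u)\ :\quad \exists v\,(nv=u\wedge Bv=0).
\]
If $n$ divides $n'$, and the rows of $B$ are among those of $B'$, then
$\varphi_{n',B'}$ implies $\varphi_{n,B}$.

\begin{claim}\label{clm:solve}
For a $\chi$-module $M$ and $u\in M^a$, the following are equivalent:
\begin{enumerate}[a.]
\item The system $Ax=u$ is solvable in a $\chi$-module extending $M$.
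\item There is a lift $\ti u\in\ti M^a$ of $u$ with $s\ti u=0$ for all
$s\in\Syz(A)$.
\item $\varphi_{n,B}(u)$ holds in $M$ for all $n$ and all $B$ with $BA=0$.
\end{enumerate}
\end{claim}

\begin{proof}
If $x$ is a solution in $M'\supseteq M$, lift it to $\ti x$ in the cover of $M'$.
Then $\ti u=A\ti x$ is as in (b), since $\ti M$ is the full preimage of $M$ in
that cover. Conversely, (b) says that there is an $S$-linear map from the row
space of $A$ to $\ti M$, sending the rows to the entries of $\ti u$. Its pushout
along the inclusion of the row space in $S^m$ is a module $W\supseteq\ti M$ in
which $Ax=\ti u$ is solvable. Then $W/\Lambda$ is as in (a).

If (b) holds, then $v=\pi(\ti u/n)$ witnesses (c). Assume (c). The lifts of $u$
form a coset of $\Lambda^a$, which is compact. Let $Z_{n,B}$ be the set of lifts
$\ti u$ for which the entries of $B\ti u$ lie in $n\Lambda$. This set is closed,
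being a union of cosets of the open subgroup $n\Lambda^a$. It is non-empty,
since it contains $n\ti v$ for any lift $\ti v$ of a witness to
$\varphi_{n,B}(u)$. The intersection of two such sets contains a third. Hence
they have a common point, and since $\bigcap_n n\Lambda=0$, this point
satisfies (b).
\end{proof}

Assume for the moment that $S$ is coherent. Given $A$, choose matrices $B$ and
$C$ over $R$ whose rows generate $\Syz(A)$ and $\Syz(B)$, respectively. Let $b$
be the number of rows of $B$, and put
\[
H=H_\chi(B,C)=\{\lambda\in\Lambda^b : C\lambda=0\}\big/B\Lambda^a .
\]
If $u\in M^a$ satisfies $Bu=0$, and $\ti u$ is a lift, then $B\ti u$ lies in
$\Lambda^b$ and is annihilated by $C$. Its class $o(u)\in H$ does not depend on
the lift, and is additive in $u$. By claim~\ref{clm:solve},
\begin{equation}\label{eqn:obs}
Ax=u\text{ is solvable in an extension}\iff Bu=0\text{ and }o(u)=0 .
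\end{equation}

\begin{claim}\label{clm:H}
Every element of $H$ has the form $o(v)$, for a tuple $v$ with $Bv=0$ in some
$\chi$-module. The following are equivalent: $H$ is finite; $H$ has finite
exponent; $\Ext^2_S(N_A,\A_\chi)=0$.
\end{claim}

\begin{proof}
If $C\lambda=0$, then $\lambda$ is annihilated by $\Syz(B)$. The pushout used
above gives an $S$-module $W\supseteq\A_\chi$ and $\ti v\in W^a$ with
$B\ti v=\lambda$. Take for $v$ the image of $\ti v$ in $(W/\Lambda)^a$.

The matrices $A,B,C$ form the beginning of a free resolution of $N_A$, so
\[
\Ext^2_S(N_A,\A_\chi)=H\otimes\Q .
\]
It thus suffices to show that if $H$ is torsion, then it is finite. The group
$H$ is profinite. If it is the union of its closed subgroups $H[n]$, then one of
them is open by Baire's theorem, and so $H$ has finite exponent. On the other
hand, $H/nH$ is finite for all $n$: the kernel $Z$ of $C$ on $\Lambda^b$
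satisfies $Z\cap n\Lambda^b=nZ$, so $Z/nZ$ embeds in $(\Lambda/n\Lambda)^b$.
\end{proof}

We are ready for the main result.

\begin{thm}\label{thm:main}
\mbox{}
\begin{enumerate}[a.]
\item The theory $\Th_\chi$ has a model companion if and only if $S$ is left
coherent, and $\Ext^2_S(N,\A_\chi)=0$ for every finitely presented $S$-module
$N$.
\item The theory $\Th$ has a model companion if and only if $\Th_\chi$ has one
for every character $\chi$.
\end{enumerate}
In both cases, the model companion is obtained by adding the axioms of
genericity and, for each matrix $A$, the axiom
\begin{equation}\label{eqn:ax}
\forall v\,\bigl(Bv=0\rightarrow\exists x\,(Ax=nv)\bigr).
\end{equation}
Here $B,C$ are chosen for $A$ as above, and $n\ge1$ annihilates $H_\chi(B,C)$
for all the characters concerned.
\end{thm}

\begin{proof}
Assume that $S$ is coherent, and that for each $A$ we have chosen $n$ with
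$nH_\chi(B,C)=0$. We claim that a $\chi$-module $M$ is closed if and only if it
satisfies the axioms~\eqref{eqn:ax}. If $Bv=0$, then $o(nv)=n\,o(v)=0$, so
by~\eqref{eqn:obs} the axioms hold in a closed module. Conversely, assume the
axioms, and let $Ax=u$ be solvable in an extension. By claim~\ref{clm:solve},
$u=nv$ for some $v\in M^a$ with $Bv=0$, so the system is solvable in $M$. With
proposition~\ref{prp:ec} and claim~\ref{clm:H}, this proves that the condition
in (a) is sufficient, and that the axioms are as stated.

Now assume that $\Th_\chi$ has a model companion, and fix $A$. By
proposition~\ref{prp:ec} and claim~\ref{clm:solve}, in its models the formulas
$\varphi_{n,B}(u)$ with $BA=0$ together imply $\exists x\,(Ax=u)$. By
compactness, a single $\varphi_{n,B}$ does. By the last part of
lemma~\ref{lma:embed}, it follows that in any $\chi$-module,
\begin{equation}\label{eqn:nec}
Bv=0\implies Ax=nv\text{ is solvable in an extension.}
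\end{equation}
Apply this to the module $\mu\oplus N_B$, with $v$ the image of the standard
basis. We get $sv=0$ in $N_B$ for all $s\in\Syz(A)$, which means that the rows
of $B$ generate $\Syz(A)$. As $A$ was arbitrary, $S$ is coherent, and we may
choose $C$ for this $B$. By~\eqref{eqn:obs}, \eqref{eqn:nec} and the first part
of claim~\ref{clm:H}, $n$ annihilates $H_\chi(B,C)$. Hence
$\Ext^2_S(N_A,\A_\chi)=0$. This proves (a).

In (b), the necessity follows from criterion~\ref{crt:mc}. For the converse, we
have to show that if $H_\chi(B,C)$ is finite for all $\chi$, then its order is
bounded. A character is an arbitrary family of ring homomorphisms
$\chi_\ell\colon R\to M_{r_\ell}(\Z_\ell)$, and $H_\chi$ is the product of
groups $H_{\chi_\ell}$, defined in the same way from $\Z_\ell^{r_\ell}$. There
are only finitely many $\ell$ for which some $H_{\chi_\ell}$ is non-zero, since
otherwise we could combine the corresponding $\chi_\ell$ into a character with
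infinite $H_\chi$.

We may therefore fix $\ell$. The possible $\chi_\ell$ form a compact space under
pointwise convergence. Since $H_{\chi_\ell}$ is always finite, the ranks of
$\chi_\ell(B)$ and $\chi_\ell(C)$ always add up to $br_\ell$. Both ranks are
lower semicontinuous, hence locally constant. Furthermore, $H_{\chi_\ell}$ is
the torsion subgroup of the cokernel of $\chi_\ell(B)$. Its order is $\ell^e$,
where $e$ is the least valuation of a minor of $\chi_\ell(B)$ of size equal to
the rank. This is locally constant, and therefore bounded.
\end{proof}

The types are described as in the case of $ACFH$ \cite{dE}.

\begin{claim}[Description of types]
When the model companion of $\Th$ or $\Th_\chi$ exists, it is a model
completion. In particular, the type of a tuple is determined by the isomorphism
type, over the tuple, of the smallest submodel of $\Th$ that contains it.
\end{claim}

\begin{proof}
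It suffices to amalgamate two extensions $K_1,K_2$ of a model $K$ of $\Th$.
Embed them over $K$ in an algebraically closed field $L$ of sufficiently large
cardinality, so that $K_1\cap K_2=K$. The two actions agree on
$G(K_1)\cap G(K_2)=G(K)$, and so define an action on the divisible group
$G(K_1)+G(K_2)$. A complement of this group in $G(L)$ is a $\Q$-vector space of
dimension $|L|$, which we make into a free $S$-module.
\end{proof}

If the row space of every matrix over $S$ is projective, then $S$ is coherent,
and $\Ext^2_S(N_A,-)=0$. Hence $\Th$ has a model companion whenever $S$ is
hereditary. The case $R=\Z[X]$, $G=\Gm$ is $ACFH$. For group rings we use the
following theorem of Dunwoody \cite{Du}.

\begin{fact}\label{fct:dun}
A finitely generated group $\Delta$ is virtually free if and only if the
augmentation ideal of $\Q\Delta$ is projective.
\end{fact}

\begin{cor}\label{cor:groups}
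Let $\Gamma$ be any group, and $R=\Z\Gamma$. Then $\Th$ has a model companion if
and only if every finitely generated subgroup of $\Gamma$ is virtually free.
\end{cor}

\begin{proof}
For a subgroup $\Delta$, the ring $S=\Q\Gamma$ is free over $\Q\Delta$. Thus for
a matrix over $\Q\Delta$, the row space, the syzygies and the cokernel over $S$
are induced from those over $\Q\Delta$.

Let $\Delta$ be finitely generated and virtually free. Then the trivial module
$\Q$ has a projective resolution of length at most $1$. Tensoring it over $\Q$
with an arbitrary module, we see that $\Q\Delta$ is hereditary. If this holds
for all finitely generated $\Delta\le\Gamma$, then all row spaces over $S$ are
projective, and $\Th$ has a model companion.

Conversely, apply theorem~\ref{thm:main} to the trivial action of $\Gamma$ on
$\mu$. The trivial module $\Q$ is then a direct summand of $\A_\chi$. Hence $S$
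is coherent, and $\Ext^2_S(N,\Q)=0$ for finitely presented $N$. Let
$\Delta\le\Gamma$ be finitely generated. By faithful flatness, $\Q\Delta$ is
left coherent, and being isomorphic to its opposite, it is also right coherent.
For a finitely presented $\Q\Delta$-module $N$ we have
\[
\Hom_\Q\bigl(\Tor_2^{\Q\Delta}(\Q,N),\Q\bigr)=\Ext^2_{\Q\Delta}(N,\Q)
=\Ext^2_S(S\otimes_{\Q\Delta}N,\Q)=0 .
\]
Passing to direct limits, $\Tor_2^{\Q\Delta}(\Q,-)=0$, so the augmentation ideal
is flat. It is finitely generated, hence finitely presented, hence projective.
Now apply fact~\ref{fct:dun}.
\end{proof}

\section{The case of commuting endomorphisms}

When $R$ is commutative and finitely generated, $S$ is Noetherian, and only the
condition on $\Ext^2$ is at issue.

\begin{cor}\label{cor:comm}
Let $R$ be a finitely generated commutative ring that has a character. Then
$\Th$ has a model companion if and only if $S$ is a finite product of fields and
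Dedekind domains.
\end{cor}

\begin{proof}
Such a product is hereditary. If $S$ is not of this form, there is a maximal
ideal at which the local ring is neither a field nor a discrete valuation ring.
Its residue field $F$ has projective dimension at least $2$, so
$\Ext^2_S(F,F)\ne0$. The field $F$ is a number field, and therefore embeds in
$\Q_\ell$ for infinitely many $\ell$. Since $R$ is finitely generated, we may
choose such an $\ell$, different from the characteristic, for which $R$ is
mapped into $\Z_\ell$. Take any character, and replace its $\ell$-th component
by this action by scalars. For the resulting $\chi$, the module $\A_\chi$ has a
non-zero $F$-vector space as a direct summand. Hence
$\Ext^2_S(F,\A_\chi)\ne0$.
\end{proof}

For the rest of the paper, $G=\Gm$, the characteristic is $p\ge0$, and
$R=\Z[X_1,\dots,X_d]$ with $d\ge2$. Let $\hat\Z'=\prod_{\ell\ne p}\Z_\ell$. This
is the ring $\End(\mu)$, and $\Lambda$ is free of rank one over it. A character
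is just a point $\chi\in(\hat\Z')^d$. Although $\Th$ has no model companion,
most of the $\Th_\chi$ do.

\begin{thm}\label{thm:haar}
The theory $\Th_\chi$ has a model companion if and only if the ideal
$(f(\chi),g(\chi))$ has finite index in $\hat\Z'$ for all non-zero $f,g\in R$
that are relatively prime in $S$. The set of such $\chi$ has full Haar measure,
and is meagre.
\end{thm}

\begin{proof}
If $A$ is the column with entries $f,g$, we may take $B=(g,-f)$ and $C=0$. Then
$H_\chi(B,C)=\hat\Z'/(f(\chi),g(\chi))$, so the condition is necessary.

Assume the condition. Given $A$, let $\Omega\subseteq S^m$ be its row space, and
let $J\subseteq S$ be the annihilator of the class of the extension
\[
0\to\Syz(A)\to S^a\to\Omega\to0 .
\]
Multiplication on $\Omega$ by an element of $J$ factors through $S^a$. Hence $J$
annihilates $\Ext^1_S(\Omega,\A_\chi)=\Ext^2_S(N_A,\A_\chi)$. At a prime of
height at most $1$, the local ring of $S$ is principal, so $\Omega$ becomes free
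and the extension splits. Thus $J$ lies in no such prime. By prime avoidance,
$J$ contains non-zero relatively prime elements $f,g$, which we may take in $R$.
Identify $\A$ with the ring $\hat\Z'\otimes\Q$. Then $\Ext^2_S(N_A,\A_\chi)$ is
a module over this ring, annihilated by $f(\chi)$ and $g(\chi)$. By assumption
these generate the unit ideal, so the module is $0$.

For the measure, it is enough to treat a single pair $f,g$. The argument is the
easy case of the sieve of Ekedahl \cite{Ek}. For each $\ell$, the set of
$\chi_\ell\in\Z_\ell^d$ with $f(\chi_\ell)=0$ is null. The equations $f=g=0$
define a variety of codimension at least $2$ over $\Q$, so they have
$O(\ell^{d-2})$ solutions modulo $\ell$. Hence $\ell$ divides both
$f(\chi_\ell)$ and $g(\chi_\ell)$ with probability $O(\ell^{-2})$. By the
Borel--Cantelli lemma, almost surely this happens for only finitely many $\ell$.
The index is therefore almost surely finite.

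Finally, the set of $\chi$ whose first two coordinates are both divisible by
$\ell$ for infinitely many $\ell$ is a dense $G_\delta$. On this set the
condition fails for $f=X_1$, $g=X_2$.
\end{proof}

We end by showing that the positive part of theorem~\ref{thm:haar} depends on
the fields being algebraically closed. Let $\Th^0$ be the theory of all fields
of characteristic $p$ with $d$ commuting endomorphisms of the multiplicative
group. Here it is already the existence of an $\ell$-th root that fails to be
first order.

\begin{thm}\label{thm:fields}
For $d\ge2$, the theory $\Th^0$ has no model companion. This remains true if the
action on the roots of unity is prescribed by any character $\chi$.
\end{thm}

\begin{proof}
We continue to write multiplicative groups additively. Fix a model $K$ of
$\Th_\chi$, a prime $\ell\ne p$, and an element $\zeta\in K^\times$ of order
$\ell$. Choose integers $c_i$ so that $Y_i=X_i-c_i$ annihilates $\zeta$, and let
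\[
R'=R/(Y_3,\dots,Y_d)=\Z[Y_1,Y_2],\qquad J_n=(\ell,Y_1^n,Y_2^n)\subseteq R' .
\]
We will use twice that an action of $R$ on a direct summand of an abelian group
extends to the whole group, by letting the $X_i$ act as zero on a complement.

For $n\ge1$, let $M_n$ be the quotient of the $R$-module
$K^\times\oplus R'w\oplus R'u\oplus R'v$ by the relations
\[
Y_1^nw=\ell u,\qquad Y_2^nw=\ell v,\qquad Y_2^nu-Y_1^nv=\zeta .
\]
Suppose that a combination of these relations, with coefficients
$r_1,r_2,r_3\in R'$, lies in $K^\times$. The coefficient of $u$ gives
$r_3Y_2^n=\ell r_1$, so $r_3\in\ell R'$ and $r_3\zeta=0$. Thus $K^\times$ embeds
in $M_n$. Modulo $K^\times$, the relations are the Koszul relations of the
regular sequence $\ell,Y_1^n,Y_2^n$. Hence $M_n/K^\times\cong J_n$, which is a
free abelian group. Lift a basis to elements $t_j\in M_n$, and view them as
variables. Then $M_n$ becomes a direct summand of the multiplicative group of
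the rational function field $K(t_j)_j$. Extend the action to this group, and
let $L_n$ be an existentially closed model of $\Th^0$ containing the result.
Denote by $w_n\in L_n^\times$ the image of $w$.

We claim that the ideal $\{r\in R' : rw_n\in\ell L_n^\times\}$ is equal to
$J_n$. It clearly contains $J_n$. If it were larger, it would contain
$Y_1^{n-1}Y_2^{n-1}$, whose class belongs to every non-zero ideal of $R'/J_n$.
Say $Y_1^{n-1}Y_2^{n-1}w_n=\ell y$. Then
\[
Y_1y-Y_2^{n-1}u\qquad\text{and}\qquad Y_2y-Y_1^{n-1}v
\]
are annihilated by $\ell$. Since $L_n$ is a field, they are multiples of
$\zeta$. Applying $Y_2$ to the first and $Y_1$ to the second, we get
$Y_2^nu=Y_1Y_2y=Y_1^nv$. This contradicts $\zeta\ne0$, and proves the claim.

Let $L$ be a non-principal ultraproduct of the $L_n$, and let $w\in L^\times$
now be the class of $(w_n)$. Since $\bigcap_nJ_n=\ell R'$ and the $J_n$ decrease,
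the elements $sw$, for $s$ a monomial in $Y_1,Y_2$, are linearly independent in
$L^\times/\ell L^\times$. In particular, $w$ has no $\ell$-th root in $L$. We
construct a model of $\Th^0$ extending $L$ in which it has one. All the fields
involved contain $K$, so by criterion~\ref{crt:mc} this proves both assertions.

Let $M'$ be the quotient of the $R$-module $L^\times\oplus R'y$ by the relation
$\ell y=w$. Since $w$ is annihilated by $Y_3,\dots,Y_d$, the group $M'$ is
obtained from $L^\times$ by adjoining, for each monomial $s$, an element $sy$
with $\ell(sy)=sw$. Let $E$ be the field generated over $L$ by $\ell$-th roots
of all the $sw$. By the independence of these elements, a choice of the roots
embeds the group $M'$ in $E^\times$ over $L^\times$.

The quotient $E^\times/M'$ is torsion free. Indeed, suppose that a positive
multiple of $z\in E^\times$ lies in $M'$, so that a positive multiple lies in
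$L^\times$. As $L$ contains all the roots of unity, $\gamma\mapsto\gamma(z)-z$
is a homomorphism from $\mathrm{Gal}(E/L)$ to $\mu$. The Galois group has
exponent $\ell$, so $\ell z\in L^\times$. By Kummer theory, $\ell z$ lies in the
group generated by $\ell L^\times$ and the elements $sw$. Therefore $z\in M'$.

Let $(E^*,M^*)$ be an $\aleph_1$-saturated elementary extension of the field $E$
together with the subgroup $M'$ and the action of $R$ on $M'$. The quotient
$(E^*)^\times/M^*$ is torsion free, so $M^*$ is a pure subgroup. An
$\aleph_1$-saturated abelian group is pure injective (cf.~\cite[\S10.7]{Ho}), so
$M^*$ is a direct summand, and the action extends to $(E^*)^\times$. Thus $E^*$
is a model of $\Th^0$ extending $L$, and $w=\ell y$ in it.
\end{proof}

\end{document}
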